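\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\def\bR{{\mathbb R}}
\def\bz{{\boldsymbol z}}
\def\by{{\boldsymbol y}}
\def\bp{{\boldsymbol p}}
\def\bx{{\boldsymbol x}}
\def\bpp{{\boldsymbol p}_\parallel}
\def\bxp{{\boldsymbol x}_\parallel}
\def\id{{\boldsymbol 1}}
\def\om{\omega}
\def\mR{\mathscr R}
\def\mS{\mathscr S}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\pv{\mathrm{pv}}
\def\sgn{\mathrm{sgn}}
\def\hp{\widehat{\dot\psi}}
\def\vlim{\mathrm{vH}\text{-}\!\lim}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\noindent{\LARGE\bf Convergence to a non-equilibrium steady state for the interacting Klein-Gordon field: a short proof\par}
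\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}
\bigskip

{\small\noindent
Two semi-infinite heat baths which are joined along a plane are expected to relax to a non-equilibrium steady state (NESS). The central theorem of Hack and Verch (arXiv:1806.00504) states that this happens for the massive $\phi^4$ model in $1+3$ dimensions at first order in the coupling, with or without a spatial cutoff. The rate is $O(t^{-1})$, and the limit does not depend on how the contact was made. We give a short and self-contained proof of this theorem. It uses no list of graph topologies, no renormalised loop integrals and no contour integration. Its tools are a dispersive estimate and a rescaling of momenta. The proof also shows that, without the cutoff, the limit contains a mean-field term which the original argument omits, and that the rate $O(t^{-1})$ fails for a cubic interaction.\par}

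\tableofcontents

\section{Introduction}

A standard way to produce a non-equilibrium steady state (NESS) is to join two infinite reservoirs of different temperatures and wait; see \cite{Ru} for the general framework. In field theory this protocol has been analysed for Klein-Gordon fields with random initial data \cite{DK}, for the free quantum field \cite{Doyon} and for conformal models in two dimensions \cite{HL}. For free fields, the right-moving modes in the limit state carry the temperature of the left reservoir, and vice versa.

Hack and Verch \cite{HV} extended the protocol to the $\phi^4$ model. They glued the perturbative KMS states of Fredenhagen and Lindner \cite{FL} across a smooth transition region. Their central result, \cite[Theorem 4.2]{HV}, is the convergence of the glued state at first order in the coupling. Their proof sorts the Feynman graphs by topology, writes them as Fourier integrals in up to seventeen variables, and evaluates these by repeated use of the residue theorem, leaving several cases to analogy. We know of no other proof. Long-time limits for spatially localised interactions have also been studied in \cite{DFP,GPS}, but those works do not cover the glued state in the adiabatic limit.

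In this work we shall prove the theorem again, taking only definitions from \cite{HV}. Three observations shorten the argument.
\begin{enumerate}
\item By causality, all renormalisation can be put into one fixed observable of the free theory. What remains is a commutator, and only the number of lines at its vertex matters.
\item The kernel of the glued two-point function is a $\delta$-distribution plus a principal value, both with Schwartz coefficients. Thus all lines are built from ordinary wave packets.
\item Dispersion and integration by parts then control everything except the resonant part of the tadpole graph in the adiabatic limit. After a rescaling, that part is the integral of a smooth function, and Taylor's formula gives the limit and the rate.
\end{enumerate}

The last step also repairs the original argument. In \cite{HV} the propagators of the initial state are replaced by those of the free NESS, up to an error said to be $O(t^{-1})$. For the tadpole graph in the adiabatic limit this error does not tend to zero, and we compute its limit. The statement of the theorem is not affected.

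Several ingredients are borrowed. The splitting of a two-temperature covariance into a $\delta$-part and a principal value is used in the work of Dudnikova, Komech and collaborators \cite{DK,DKM}. First-order return to equilibrium is treated through a commutator in \cite{DFP}. The integration by parts in time is the normal form idea of Shatah \cite{Sh}, and hyperbolic variables for the Klein-Gordon equation are familiar from \cite{Kl,Ho}.

Section \ref{sec_prelim} fixes the setting and states the estimates for wave packets. Section \ref{sec_linear} treats the linear model. In Section \ref{sec_interacting} we state the theorem and reduce it to two families of graphs. Section \ref{sec_properties} discusses the mean-field term and the cubic interaction. The estimates themselves are proved in two appendices.

\section{Preliminaries}
\label{sec_prelim}

We write $\jb{x}\doteq(1+|x|^2)^{1/2}$, and $x+t$ for the time translate of $x\in\bR^4$. A smooth function is called \emph{tempered} if it and all its derivatives are polynomially bounded. The principal value of $1/\xi$ is denoted by $\pv(\xi)$.

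\subsection{KMS states and their gluing}

We consider a real Klein-Gordon field of mass $m>0$. The letters $k,l,p,q$ denote momenta in the $x^1$-direction, and the transverse momentum $\bpp\in\bR^2$ is mostly suppressed. We set
$$
\mu\doteq\sqrt{m^2+|\bpp|^2}\,,\qquad E_k\doteq\sqrt{k^2+\mu^2}\,,\qquad e^r_k(x)\doteq e^{-irE_kx^0+ikx^1+i\bpp\cdot\bxp}\,,\qquad r=\pm\,.
$$
The \emph{kernel} of a bisolution $F$ which is invariant under transverse translations is the $2\times2$ matrix $\gamma$ in
$$
F(x,y)=\sum_{r,r'}\int dk\,dq\,d\bpp\;\gamma_{rr'}(k,q)\,e^r_k(x)\,\overline{e^{r'}_q(y)}\,.
$$
We also use the coordinates $p\doteq(k+q)/2$ and $\xi\doteq k-q$. The vacuum two-point function $\Delta_+$ and its transpose $\Delta_-$ have the single entry $\gamma_{\pm\pm}=\delta(\xi)/((2\pi)^32E_p)$. The KMS state $\om_\beta$ has the two-point function $\Delta_{+,\beta}=\Delta_++W_\beta$, where $W_\beta$ has the kernel $n_\beta(p)\delta(\xi)\id$ with
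$$
n_\beta(p)\doteq\frac{1}{(2\pi)^3\,2E_p\,(e^{\beta E_p}-1)}\,.
$$

The contact is described by smooth real functions $\psi(x^0)$ and $\chi_1(x^1)=1-\chi_2(x^1)$. Both $\psi$ and $\chi_2$ equal $0$ to the left of an interval $[-\epsilon,\epsilon]$ and $1$ to the right of it. The gluing maps of \cite{HV} are $\sigma_i\doteq\Delta\chi_i(\ddot\psi+2\dot\psi\partial_0)$, with $\Delta$ the retarded-minus-advanced Green's function. An integration by parts in time shows that, on a solution $\varphi$,
\begin{equation}\label{eq_sigma}
\sigma_i\varphi=\int ds\;\dot\psi(s)\,\varphi_{i,s}\,,
\end{equation}
where $\varphi_{i,s}$ is the solution whose Cauchy data at time $s$ are $\chi_i$ times those of $\varphi$. In particular $\sigma_1+\sigma_2=1$ on solutions. Fix $0<\beta_1,\beta_2\le\beta_3$. A family $F_\beta$ of solutions in $n$ arguments is glued to
$$
\cG F\doteq\sigma_1^{\otimes n}F_{\beta_1}+\sigma_2^{\otimes n}F_{\beta_2}+(1-\sigma_1^{\otimes n}-\sigma_2^{\otimes n})F_{\beta_3}\,.
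$$
The free initial state $\om_G$ is the Gaussian state with two-point function $\Delta_++W_G$, where $W_G\doteq\cG W$.

Translating $\psi$ in time will only shift the time parameter in our limits. We may therefore assume that $\int s\,\dot\psi(s)\,ds=0$, i.e.
\begin{equation}\label{eq_centre}
\hp(\Omega)\doteq\int ds\;\dot\psi(s)e^{i\Omega s}=1+O(\Omega^2)\,.
\end{equation}
We fix $s_1\ge1$ such that $\dot\psi$ is supported in $[-s_1,s_1]$.

\subsection{Perturbative algebraic quantum field theory at first order}

We use the standard framework of \cite{BF,BDF}, with the $\star$-product defined by $\Delta_+$. Observables are taken to be polynomial in $\phi$. (For other functionals our statements hold at each order in $\hbar$, since each order involves finitely many derivatives at $\phi=0$.) Expectation values in $\om_G$ are computed by contracting all fields in pairs with $W_G$.

Time-ordered products of local functionals, and their $\star$-products, are microcausal. This means that they are finite sums of terms $b(\phi^{\otimes n})$, where $b$ is a symmetric distribution of compact support whose wave front set contains no $n$-tuple of covectors lying all in the closed forward cone or all in the closed backward cone. Split the arguments of the Fourier transform $\hat b$ into two groups $\mathsf p,\mathsf q$, with all of $\mathsf p$ in one of these cones. Then $\partial^\alpha\hat b$ decreases rapidly in a region $|\mathsf q|\le c|\mathsf p|$ and is polynomially bounded everywhere. Hence for all $\alpha,N$ there are $C,N'$ with
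\begin{equation}\label{eq_micro}
|\partial^\alpha\hat b(\mathsf p,\mathsf q)|\le C\jb{\mathsf p}^{-N}\jb{\mathsf q}^{N'}\,.
\end{equation}

The interaction is $V\doteq V(\psi h)$, where $V(f)\doteq\int d^4z\,f(z)\,v(\phi(z))$, $v$ is a polynomial and $h\in C_0^\infty(\bR^3)$. The interacting algebra is spanned by the products
\begin{equation}\label{eq_A}
A=\mR_V(A_1)\star\dots\star\mR_V(A_J)\,,\qquad \mR_V(A_j)=A_j+R(V,A_j)+O(V^2)\,,
\end{equation}
where the $A_j$ are time-ordered products of local functionals and $R(V,A_j)\doteq i(V\cdot_TA_j-V\star A_j)$. The interacting dynamics $\alpha^V_t$ replaces each $A_j$ by its time translate $\alpha_tA_j$. Besides translation covariance we need only causal factorisation. It says that $R(V(f),A_j)=i[A_j,V(f)]_\star$ if $f$ is supported earlier than $A_j$, and that $R(V(f),A_j)$ depends on $f$ only near the causal past of $A_j$.

\subsection{Wave packets}

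The constants in all estimates below are bounded by Schwartz seminorms of the amplitudes. By the Hermite expansion, a Schwartz function of several groups of variables is a rapidly convergent sum of products. It is therefore enough to prove such estimates for product amplitudes, and we shall use this freely.

The only analytic result which we quote, apart from textbook Fourier analysis, is the dispersive estimate \cite[Section 7.2]{Ho}. For $X\in\mS(\bR^d)$ and all $N$,
\begin{equation}\label{eq_disp}
\Big|\int d\bp\;X(\bp)\,e^{-it\sqrt{m^2+|\bp|^2}+i\bp\cdot\bx}\Big|\le C\jb{t}^{-d/2}\big\langle\bx/\jb{t}\big\rangle^{-N}\,.
\end{equation}
We need a version for several packets which share their transverse momentum. Let $\varrho(t,x)\doteq\sgn(t)\sqrt{\max(t^2-x^2,0)}$ be the signed proper time in $1+1$ dimensions.

\begin{lemma}\label{lem_packets}
Let $X\in\mS(\bR^{n+2})$. For all points $(t_j,x_j)\in\bR^2$, all $\by\in\bR^2$ and all $N$ we have, with $\varrho_j\doteq\varrho(t_j,x_j)$,
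$$
\Big|\int d^nk\,d\bpp\,X\,e^{i\bpp\cdot\by}\prod_{j=1}^ne^{-it_jE_{k_j}+ik_jx_j}\Big|\le\frac{C}{\jb{\varrho_1+\dots+\varrho_n}}\prod_{j=1}^n\frac{1}{\jb{t_j}^{1/2}}\left(\frac{\jb{\varrho_j}}{\jb{t_j}+|x_j|}\right)^N.
$$
\end{lemma}

The proof is given in Appendix \ref{app_packets}. Note that the last bracket is at most $\jb{x_j/\jb{t_j}}^{-1}$.

Differences of energies are conveniently written as $E_{p+\xi/2}-E_{p-\xi/2}=\xi\,u(p,\xi)$, with the velocity
$$
u(p,\xi)\doteq\frac{2p}{E_{p+\xi/2}+E_{p-\xi/2}}\,.
$$
The derivative $\partial_pu$ is the mean of $\mu^2/E^3_k$ over $|k-p|\le|\xi|/2$, so $1/\partial_pu$ is tempered. Repeated integration by parts in $p$ therefore gives
\begin{equation}\label{eq_nonstat}
X\in\mS\quad\Longrightarrow\quad\int dp\,d\bpp\;X(p,\xi,\dots)\,e^{-iZu(p,\xi)}\quad\text{is a Schwartz function of }(Z,\xi,\dots)\,.
\end{equation}

\section{NESS for the linear model}
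\label{sec_linear}

\subsection{The kernel of the initial state}

We call a kernel a \emph{front} if it has the form
$$
\gamma=a(p)\,\delta(\xi)+S(p,\xi)\,\pv(\xi)
$$
with Schwartz functions $a$ and $S$. A Schwartz kernel $L$ is the special case $a=0$, $S=\xi L$. Fronts may be multiplied by tempered functions.

\begin{proposition}\label{prop_front}
Suppose that $F_{\beta_i}$ has the kernel $f_i(p)\delta(\xi)$ with a Schwartz matrix $f_i$, $i=1,2,3$. Then the kernel of $\cG F$ is a front with
\begin{equation}\label{eq_data}
a=\tfrac12(f_1+f_2)\,,\qquad 2\pi i\,S(p,0)=f_2(p)-f_1(p)\,.
\end{equation}
For $W_G$, the off-diagonal entries are Schwartz kernels, and the diagonal entries satisfy
\begin{equation}\label{eq_parity}
S_{rr}(p,\xi)-S_{rr}(-p,\xi)=O(\xi^2)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde\chi(\xi)\doteq(2\pi)^{-1}\int dx\,\chi(x)e^{-i\xi x}$ and $\nu\doteq\chi_2'$, so that $\tilde\chi_{1/2}=\frac12\delta\pm i\tilde\nu\,\pv$ and $\tilde\nu(0)=1/2\pi$. Solving the Cauchy problem in \eqref{eq_sigma} gives
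$$
\sigma_ie^{r'}_q=\sum_r\int dk\;\tilde\chi_i(k-q)M_{rr'}(k,q)\,e^r_k\,,\qquad M_{rr'}(k,q)\doteq\frac{rE_k+r'E_q}{2rE_k}\,\hp(rE_k-r'E_q)\,.
$$
We have $M(k,k)=\id$. Since $\hp$ decreases rapidly, $M(k,q)f(q)$ is Schwartz whenever $f$ is. From $\sigma_1+\sigma_2=1$ we obtain
$$
\cG F=\tfrac12\sum_{i=1,2}(\sigma_i\otimes1+1\otimes\sigma_i)F_{\beta_i}+(\sigma_1\otimes\sigma_2+\sigma_2\otimes\sigma_1)\big(F_{\beta_3}-\tfrac12F_{\beta_1}-\tfrac12F_{\beta_2}\big)\,.
$$
With $f\doteq f_3-\frac12(f_1+f_2)$ and $\chi_{12}\doteq\chi_1\otimes\chi_2+\chi_2\otimes\chi_1$, the last term has the kernel
\begin{equation}\label{eq_L}
L(k,q)=\int\frac{dx\,dy}{(2\pi)^2}\,\chi_{12}(x,y)\,e^{-ikx+iqy}\int dl\;M(k,l)f(l)M(q,l)^*e^{il(x-y)}\,.
\end{equation}
The inner integral is Schwartz in $(k,q,\bpp,x-y)$, and $|x|+|y|\le|x-y|+4\epsilon$ on the support of $\chi_{12}$. Thus $L$ is Schwartz. Altogether we find a front with $a=\frac12(f_1+f_2)$ and
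$$
S=\frac{\tilde\nu(\xi)}{2i}\Big(M(k,q)f_-(q)+f_-(k)M(q,k)^*\Big)+\xi L\,,\qquad f_-\doteq f_2-f_1\,.
$$
This proves \eqref{eq_data}.

For $W_G$ the $f_i$ are multiples of $\id$. The off-diagonal entries of $a$ and $S(p,0)$ then vanish, so these entries of the kernel are Schwartz. On the diagonal,
$$
S_{rr}=\frac{\tilde\nu(\xi)}{2i}\,\hp(r\xi u)\,\frac{E_k+E_q}{2}\left(\frac{f_-(q)}{E_k}+\frac{f_-(k)}{E_q}\right)+\xi L_{rr}\,.
$$
The reflection $p\to-p$ exchanges $E_k$ and $E_q$, so by \eqref{eq_centre} the first term is even in $p$ up to $O(\xi^2)$. The inner integral in \eqref{eq_L} is even in $k$, in $q$ and in $x-y$. Exchanging $x$ and $y$ shows that $L(k,k)$ is even in $k$, and \eqref{eq_parity} follows.
\end{proof}

\subsection{Convergence of fronts}

\begin{proposition}\label{prop_relax}
For any front $\gamma$ and $t\to\infty$,
$$
\int dk\,dq\,d\bpp\;\gamma\,e^{-it(rE_k-r'E_q)}=\delta_{rr'}\int dp\,d\bpp\;\big(a(p)-i\pi\,\sgn(rp)\,S(p,0)\big)+O(t^{-1})\,.
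$$
\end{proposition}

\begin{proof}
Let $r=r'$. The $\delta$-term is constant. In the other term we put $\xi=Z/t$ and obtain $\int dZ\,\pv(Z)\,I(Z,Z/t)$, where $I(Z,\xi)\doteq\int dp\,d\bpp\,S\,e^{-irZu}$ is Schwartz by \eqref{eq_nonstat}. Replacing $I(Z,Z/t)$ by $I(Z,0)$ costs $O(t^{-1})$, and $\int dZ\,\pv(Z)e^{-irZu}=-i\pi\,\sgn(rp)$.

Let $r\ne r'$. The $\delta$-term is $O(t^{-3/2})$ by \eqref{eq_disp}. The phase is even in $\xi$, so $S\,\pv(\xi)$ may be replaced by the Schwartz function $(S(p,\xi)-S(p,-\xi))/2\xi$. This term is $O(t^{-2})$ by Lemma \ref{lem_packets}.
\end{proof}

We may multiply $\gamma$ by $e^r_k(x)\overline{e^{r'}_q(y)}$ and its derivatives. In the situation of Proposition \ref{prop_front} it follows that $\cG F(x+t,y+t)$ converges at the rate $t^{-1}$ in $C^\infty$, i.e.\ locally uniformly with all derivatives. The limit has a diagonal kernel, whose $rr$-entry is that of $F_{\beta_1}$ for $rp>0$ and that of $F_{\beta_2}$ for $rp<0$. In particular,
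\begin{equation}\label{eq_WN}
W_G(x+t,y+t)=W_N(x,y)+O(t^{-1})\qquad\text{in }C^\infty\,,
\end{equation}
where $\Delta_++W_N$ is the two-point function of the free NESS $\om_N$ of \cite{Doyon,HV}. It depends on $\beta_1$ and $\beta_2$ only.

\section{NESS for the interacting model}
\label{sec_interacting}

\subsection{The initial state}

The state $\om^V_G$ is defined by Feynman rules in \cite[Theorem 4.1]{HV}. One starts from the graphs of the interacting KMS state, applies $\cG$ to the subgraphs formed by the vertices at imaginary time, and uses the propagators of $\om_G$ for all other lines. At first order there is at most one such \emph{spectral} vertex. With $n$ outgoing lines its amplitude is
\begin{equation}\label{eq_F}
F^{(n)}_\beta(x_1,\dots,x_n)\doteq\om_\beta\big(v^{(n)}(\phi(0))\big)\int_0^\beta d\lambda\int d^4z\;\dot\psi(z^0)h(\bz)\prod_{j=1}^n\Delta_{+,\beta}\big(x_j,(z^0+i\lambda,\bz)\big)\,.
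\end{equation}
For $A$ as in \eqref{eq_A}, let $B_0\doteq A_1\star\dots\star A_J$, and let $B_0^{(n)}$ be its $n$-th functional derivative. The rules then read
\begin{equation}\label{eq_state}
\om^V_G(A)=\om_G(A)-\sum_{n\ge1}\frac1{n!}\,\om_G\big(B_0^{(n)}\big)\big(\cG F^{(n)}\big)+O(V^2)\,.
\end{equation}
The two terms will converge separately, so the sign convention for $V$ plays no role.

\subsection{Convergence to a NESS}

The adiabatic limit $\vlim_{h\to1}$ is taken along sequences $0\le h_j\le1$ with $h_j(\bz)=1$ for $|\bz|<j$ and $h_j(\bz)=0$ for $|\bz|>j+1$. Section 4 of \cite{HV} is set in the $\phi^4$ model, and the following statement contains its Theorem 4.2.

\begin{theorem}\label{thm_main}
Let $m>0$, let $\chi_1,\psi$ and $0<\beta_1,\beta_2\le\beta_3$ be arbitrary, and let $A$ be any element of the interacting algebra. The following holds at first order in $V$.
\begin{itemize}
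\item[(1)] For every polynomial $v$ and every $h\in C_0^\infty(\bR^3)$, the limit
$$
\om^{V(h)}_N(A)\doteq\lim_{t\to\infty}\om^V_G(\alpha^V_tA)
$$
exists, is approached at the rate $O(t^{-1})$, and is independent of $\beta_3$, $\chi_1$ and $\psi$.
\item[(2)] For $v=\phi^4$, the same is true of
$$
\om^V_N(A)\doteq\lim_{t\to\infty}\vlim_{h\to1}\om^V_G(\alpha^V_tA)\,.
$$
\end{itemize}
\end{theorem}

The limits are $\alpha^V_t$-invariant by construction and reduce to $\om_N$ at zeroth order. The proof in \cite{HV} ends with the remark that it extends to all polynomials. This is correct for (1), but Proposition \ref{prop_cubic} below shows that it is false for (2).

\begin{proof}
\emph{Step 1: separating the renormalisation.} After a shift of $t$ we may assume that $A$ is of the form \eqref{eq_A} with all $A_j$ supported in $x^0>0$. Fix a smooth function $\vartheta$ which equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$, and put $\psi_t(s)\doteq\psi(s)\vartheta(s-t)$. For large $t$,
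$$
V=V(\psi_th)+\alpha_tV\big((1-\vartheta)h\big)\,.
$$
The first summand is earlier than all $\alpha_tA_j$. By causal factorisation and the Leibniz rule,
$$
\alpha^V_tA=\alpha_t(B_0+B_1)+i\big[\alpha_tB_0,V(\psi_th)\big]_\star+O(V^2)\,,
$$
$$
B_1\doteq\sum_jA_1\star\dots\star R\big(V((1-\vartheta)h),A_j\big)\star\dots\star A_J\,.
$$
The observable $B_1$ is microcausal and independent of $t$, $\psi$, $\chi_1$ and $\beta_3$. Both $B_1$ and, for fixed $t$, the commutator are independent of $h$ once $h=1$ on a large ball. By \eqref{eq_WN},
$$
\om_G\big(\alpha_t(B_0+B_1)\big)=\om_N(B_0+B_1)+O(t^{-1})\,.
$$

\emph{Step 2: the remaining graphs.} Let $b_{n,t}\doteq(\om_G\circ\alpha_t)(B_0^{(n)})$ and $w(z)\doteq W_G(z,z)$. Define polynomials $P_n$ by $P_n(w(z))=\om_G(v^{(n)}(\phi(z)))$; they depend on $v$ only. By Wick's theorem and \eqref{eq_state}, the rest of $\om^V_G(\alpha^V_tA)$ is the finite sum
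$$
\sum_{n\ge1}\frac1{n!}\Big(i\,\cD_n(t)[b_{n,t}]-\cS_n(t)[b_{n,t}]\Big)\,.
$$
Here the spectral and the \emph{dynamical} graphs with $n$ lines are
\begin{align}
\cS_n(t)[b]&\doteq b\Big(\cG F^{(n)}(x_1+t,\dots,x_n+t)\Big)\,,\notag\\
\cD_n(t)[b]&\doteq\int d^4z\;\psi_t(z^0)h(\bz)P_n(w(z))\sum_\pm\pm\,b\Big(\prod_{j=1}^n(\Delta_\pm+W_G)(x_j+t,z)\Big)\,,\label{eq_D}
\end{align}
with $b$ acting on $x_1,\dots,x_n$. For $v=\phi^4$ only $n=2$ and $n=4$ occur, with $P_2=12w$ and $P_4=24$.

\emph{Step 3: freezing the observable.} Contracting some arguments of $b$ with a smooth function preserves \eqref{eq_micro}, with constants bounded by $C^\infty$-seminorms of that function. By \eqref{eq_WN}, the distributions $t\,(b_{n,t}-\om_N(B_0^{(n)}))$ thus have a common compact support and satisfy \eqref{eq_micro} uniformly in $t$.

It therefore suffices to show the following for a fixed symmetric $b$ of compact support which satisfies \eqref{eq_micro}. Both $\cS_n(t)[b]$ and $\cD_n(t)[b]$ converge at the rate $t^{-1}$ to limits which are independent of $\beta_3$, $\chi_1$ and $\psi$, with bounds that are uniform in families of such $b$. This is shown for $\cS_n$ in Appendix \ref{app_spectral}, including the existence of its adiabatic limit. Appendix \ref{app_dynamical} treats $\cD_n$ for compactly supported $h$, and $\cD_4$ for $h=1$. Appendix \ref{app_tadpole} treats $\cD_2$ for $h=1$. In each case $b$ enters only through its support and finitely many of the bounds \eqref{eq_micro}, which gives the uniformity.
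\end{proof}

\section{Properties of the limit}
\label{sec_properties}

The two results of this section are by-products of the appendices and are not needed for Theorem \ref{thm_main}.

\subsection{The mean-field term}

Let $v=\phi^4$ and $h=1$. The graph $\cD_2$ contains a resonant part $24\,T(t)$, given in \eqref{eq_T}. It would vanish identically if $W_G$ were replaced by $W_N$. To state its actual limit, let $n_N\doteq n_{\beta_1}$ for $p>0$ and $n_N\doteq n_{\beta_2}$ for $p<0$, and put
$$
D(y)\doteq\int dp\,d\bpp\;(n_{\beta_2}-n_{\beta_1})\,\delta(y-p/E_p)\,.
$$

\begin{proposition}\label{prop_meanfield}
With $\partial_p$ taken for $p\ne0$,
$$
\lim_{t\to\infty}T(t)=-i\int dp\,d\bpp\;b\big(e^+_p\otimes\overline{e^+_p}\big)\left(D(0)\,\frac{n_{\beta_2}-n_{\beta_1}}{E_p}\,\delta(p)-\frac{\partial_p(E_pn_N)}{E_p^2}\int_0^\infty dy\,\frac{D(yp/E_p)}{1+y}\right).
$$
For $\beta_1\ne\beta_2$ this does not vanish for all $b$.
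\end{proposition}

\begin{proof}
We insert \eqref{eq_Q12} into $\int_0^1H(\theta,0)\,d\theta$, with $H$ from \eqref{eq_H}. For $g'=\pv$ we have $\int dK\,G(K,0)e^{-iKy}=-2iD(y)$. In the $Q_2$-term the $Z$-integral is $2\pi\mu\delta(p)$, and this gives the first summand. In the $Q_1$-term it is $\theta^{-1}e^{-iKp/(\theta E_p)}$ times $1$ for $g=\delta$, or times $-i\pi\,\sgn(p)$ for $g=\pv$. Summing over $g$ and putting $y=\theta^{-1}-1$ gives the second summand. For $\beta_1\ne\beta_2$ the first summand is a non-zero measure on the plane $p=0$, whereas the second is an integrable function. They cannot cancel.
\end{proof}

Thus the replacement of $\om_G$-propagators by $\om_N$-propagators in \cite[Appendix B.1]{HV} is not valid for this graph. The physical reason is simple. The thermal mass $w$ interpolates between the reservoirs over a distance of order $t$. It exerts a force of order $t^{-1}$ during a time of order $t$, and so it changes momenta by a finite amount. The $\delta(p)$-term is the resulting shift of the discontinuity of $n_N$. A similar shift is known from the hydrodynamics of integrable models \cite{CDY,BCDF}.

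\subsection{Cubic interactions}

\begin{proposition}\label{prop_cubic}
For $v=\phi^3$ there are data for which the conclusion of Theorem \ref{thm_main}\,(2) fails.
\end{proposition}

\begin{proof}
Take $A=\mR_V(\phi(\varphi))$ with a test function $\varphi$, so that only $n=1$ occurs and $P_1=3w$. We compare two values $\beta_3\ne\beta_3'$. The graph $\cS_1$ does not change, and $W_G$ changes by the Schwartz kernel \eqref{eq_L} with $f=(n_{\beta_3}-n_{\beta_3'})\id$. It suffices to show that the change of $\cD_1(t)$ is not $O(t^{-1})$.

The frequency at the vertex is $\Omega=r_0\sqrt{m^2+\xi^2}-rE_k+r'E_q$. Its inverse is tempered, because $|E_k-E_q|\le|\xi|$ and $E_k+E_q\ge\sqrt{4m^2+\xi^2}$. We perform the time integral by \eqref{eq_time}. The second summand there contributes $O(t^{-1})$ by Proposition \ref{prop_relax}. The first gives one-dimensional wave packets in $\xi$, which by stationary phase sum to $t^{-1/2}(c_+e^{-imt}+c_-e^{imt})+O(t^{-3/2})$. Here $c_+$ is a non-zero multiple of
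$$
Y\int d^4x\;\varphi(x)e^{-imx^0}\,,\qquad Y\doteq\sum_{r,r'}\int dk\,d\bpp\;L_{rr'}(k,k)\,\frac{\hp(\Omega)}{\Omega}\bigg|_{\Omega=m-(r-r')E_k}\,.
$$
Choose $0\le\chi_i\le1$ and replace $\chi_i(x)$ by $\chi_i(x/R)$, enlarging $\epsilon$ accordingly. For $k=q$, integration along the diagonal in \eqref{eq_L} produces the factor $R\,\ell((x-y)/R)$, where $\ell(y)\doteq\int dx\,\chi_{12}(x+y,x)$. We have $\ell(0)>0$ and $|\ell(y)|\le C\jb{y}$, so dominated convergence gives
$$
\lim_{R\to\infty}\frac YR=\frac{\ell(0)\,\hp(m)}{\pi m}\int dp\,d\bpp\;(n_{\beta_3}-n_{\beta_3'})\,.
$$
Hence $c_+\ne0$ for large $R$ and suitable $\psi$ and $\varphi$.
\end{proof}

\appendix

\section{Proof of the estimate for wave packets}
\label{app_packets}

To prove Lemma \ref{lem_packets} we substitute $k_j\to\mu k_j$, which preserves the Schwartz class. We may then assume that $X=X_0(\bpp)\prod_jX_j(k_j)$. For one point $(t,x)$ put
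$$
I(\mu)\doteq\int dk\;X_j(k)\,e^{-i\mu(\Phi-\varrho)}\,,\qquad\Phi\doteq t\jb{k}-xk\,,\qquad\varrho\doteq\varrho(t,x)\,.
$$
By \eqref{eq_disp} with $d=1$ and unit mass, $|I|\le C\jb{t}^{-1/2}$ uniformly for $\mu\ge m$.

Write $k=\sinh y$ and $\Phi'\doteq\partial_y\Phi=\jb{k}\partial_k\Phi$. For timelike, spacelike and lightlike $(t,x)$, the phase $\Phi$ equals $\varrho\cosh(y-y_0)$, a multiple of $\sinh(y-y_0)$, and a multiple of $e^{\pm y}$, respectively. Hence $\Phi-\varrho=g\Phi'$, where $g$ is $\tanh\frac{y-y_0}2$, $\tanh(y-y_0)$ or $\pm1$. All $k$-derivatives of $g$ are bounded uniformly in $(t,x)$. Moreover,
$$
t=\varrho\jb{k}+(g\jb{k}-k)\,\Phi'\,,\qquad x=\varrho k+(gk-\jb{k})\,\Phi'\,.
$$
An integration by parts turns a factor $\Phi'$ into the operator $(i\mu)^{-1}\partial_k\jb{k}$ acting on the amplitude. Thus a derivative $\partial_\mu$ of $I$ costs only a constant, and a multiplication by $t$ or $x$ costs a factor $\jb{\varrho}$:
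$$
|\partial_\mu^\alpha I|\le C\jb{t}^{-1/2}\left(\frac{\jb{\varrho}}{\jb{t}+|x|}\right)^N.
$$
The full integral is $\int d\bpp\,e^{-i\mu\sum_j\varrho_j+i\bpp\cdot\by}X_0\prod_jI_j(\mu)$, and \eqref{eq_disp} with $d=2$ completes the proof.\qed

\section{Estimates of the graphs}

\subsection{Graphs with a spectral vertex}
\label{app_spectral}

We write \eqref{eq_F} as $F^{(n)}_\beta=\int d\bz\,h(\bz)\,\Phi_\beta(x_1-\bz,\dots,x_n-\bz)$. Then $\Phi_\beta$ is a superposition of products of $n$ modes with independent momenta. Let $E_1,\dots,E_n$ be their energies, and let $E_\pm$ be the total energy of the modes with $r=\pm$. The amplitude is a constant times
$$
\hp(E_+-E_-)\int_0^\beta d\lambda\;e^{-\lambda E_+-(\beta-\lambda)E_-}\prod_{j=1}^n\frac1{2E_j(1-e^{-\beta E_j})}\,.
$$
The $\lambda$-integral and its derivatives are $O(e^{-\beta\min(E_+,E_-)})$, and $\hp$ decreases rapidly. So the amplitude is Schwartz.

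By \eqref{eq_sigma}, $\sigma_i$ maps solutions with Schwartz data continuously to solutions with Schwartz data. The bounds are uniform if $\chi_i$ is translated. Applying \eqref{eq_disp} in each argument, we obtain
$$
\big|\partial^\alpha\cG[\Phi(\cdot-\bz)](x_1+t,\dots,x_n+t)\big|\le C\jb{t}^{-3n/2}\big\langle\bz/\jb{t}\big\rangle^{-4}
$$
locally uniformly in the $x_j$. This has three consequences. For fixed $h$, $\cS_n(t)=O(t^{-3/2})$. The adiabatic limit exists by dominated convergence. In that limit, $\cS_4(t)=O(t^{-3})$.

For $n=2$ and $h=1$, the kernel of $F^{(2)}_\beta$ is $f_\beta(p)\delta(\xi)$ with a Schwartz matrix $f_\beta$. Its diagonal entries have $E_+=E_-$ and hence do not depend on $\psi$. By Propositions \ref{prop_front} and \ref{prop_relax}, $\cS_2(t)$ converges at the rate $t^{-1}$ to a limit which involves only the diagonal entries of $f_{\beta_1}$ and $f_{\beta_2}$.

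\subsection{Graphs with a dynamical vertex}
\label{app_dynamical}

We write $z=(s,\bz)$ and $\tau\doteq t-s$, where $-s_1\le s\le t$. Expand the products in \eqref{eq_D}. The terms containing only $W_G$ cancel. Every other term has at least one vacuum line, and its vacuum lines are all $\Delta_+$ or all $\Delta_-$. By \eqref{eq_micro}, $\hat b$ decreases rapidly in their momenta. In the other momenta it grows at most polynomially, and the kernel of $W_G$ decreases rapidly. The total amplitude is therefore Schwartz, and we may take it to be a product. Each line is then of the form
\begin{equation}\label{eq_line}
U_t(z)=\int dk\,dq\,d\bpp\;X\,g(k-q)\,e^{-irE_kt}\,\overline{e^{r'}_q(z)}\,,\qquad X\in\mS\,,
\end{equation}
where either $r=r'$ and $g\in\{\delta,\pv\}$, or $r\ne r'$ and $g=1$. By Proposition \ref{prop_relax}, the limit $U_\infty(\tau,\bz)\doteq\lim_{t\to\infty}U_t(t-\tau,\bz)$ exists, and passing to it amounts to replacing $W_G$ by $W_N$. A vacuum line $U^0$ has $g=\delta$. It equals its limit, and by \eqref{eq_disp} it satisfies
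\begin{equation}\label{eq_vac}
|U^0|\le C\jb{\tau}^{-3/2}\big\langle\bz/\jb{\tau}\big\rangle^{-N}\,.
\end{equation}

\begin{lemma}\label{lem_lines}
The lines $U_t$ and $U_\infty$ are bounded in $L^2(d\bz)$, uniformly in $s$ and $t$. Moreover,
$$
|U_\infty|\le\frac C{\jb{\tau}}\,,\qquad|U_t-U_\infty|\le\frac Ct\left(1+\frac{|z^1|}{\jb{\tau}}\right).
$$
\end{lemma}

\begin{proof}
The $L^2$-bounds follow from Plancherel's theorem and, for $g=\pv$ and $X$ a product, from the boundedness of the Hilbert transform. The amplitude of $U_\infty$ is Schwartz on each half-line $\pm q>0$. For fixed $q$ we apply \eqref{eq_disp} with $d=2$ and mass $\sqrt{m^2+q^2}$. By scaling, the constant grows at most polynomially with this mass, and the first pointwise bound follows.

The second bound is trivial for $g=\delta$. For $g=1$ we have $U_\infty=0$, and $U_t=O(t^{-3/2})$ by Lemma \ref{lem_packets}. For $g=\pv$ we differentiate in $t$ at fixed $\tau$. This produces the factor $E_k-E_q=(k-q)(k+q)/(E_k+E_q)$, which removes the singularity. Lemma \ref{lem_packets} now applies, and $\jb{\varrho(t,0)-\varrho(s,z^1)}\ge c\jb{\tau}$. We may also first integrate by parts, using
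$$
k\,e^{-irE_kt}=\frac{irE_k}t\,\partial_ke^{-irE_kt}\,,\qquad q\,e^{irE_qs}=\frac{E_q}{irs}\,\partial_qe^{irE_qs}\,.
$$
This gains a factor $t^{-1}$ or $\jb{z^1}/|s|$, respectively. With $R\doteq\jb{\tau}+|z^1|$ we get
$$
\big|\partial_t\,U_t(t-\tau,\bz)\big|\le\frac C{\jb{\tau}\,t^{1/2}\jb{s}^{1/2}}\,\min\Big(1,\frac R{\jb{s}}\Big)\,.
$$
The integral of the right-hand side from $t$ to $\infty$, at fixed $\tau$, is at most
$$
C\jb{\tau}^{-1}t^{-1/2}R\,(R+\jb{s})^{-1/2}\le C\,\frac{R}{t\jb{\tau}}\,.\qedhere
$$
\end{proof}

\paragraph{Compactly supported $h$.} On the support of $h$ all lines are bounded, $U_t-U_\infty=O(t^{-1})$, and $w=W_N(0,0)+O(\jb{s}^{-1})$ by \eqref{eq_WN}. One line satisfies \eqref{eq_vac}. Replacing $W_G$ by $W_N$ therefore costs $\int ds\,\jb{s}^{-1}\jb{\tau}^{-3/2}=O(t^{-1})$. We are left with
\begin{equation}\label{eq_tail}
\int d\tau\;\psi(t-\tau)\,\vartheta(-\tau)\,Y(\tau)\,,
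\end{equation}
where $Y$ is independent of $t$, $\beta_3$, $\chi_1$ and $\psi$. For $n\ge2$ we have $Y=O(\tau^{-5/2})$. For $n=1$ there is just a vacuum line, so $Y$ and a primitive of $Y$ are $O(\tau^{-3/2})$. In both cases, dropping the factor $\psi$ costs $O(t^{-3/2})$. This completes the proof of part (1).

\paragraph{Four lines and $h=1$.} Here $P_4$ is constant. We replace the three lines other than $U^0$ by their limits, one at a time. By Lemma \ref{lem_lines} and \eqref{eq_vac}, each error is at most
$$
\int d\tau\;\|U^0(U_t-U_\infty)\|_\infty\,\|U'\|_2\,\|U''\|_2\le\frac Ct\int d\tau\;\jb{\tau}^{-3/2}\,,
$$
where $U'$ and $U''$ are the remaining lines. The same H\"older estimate bounds the $\bz$-integral of the limit lines by $C\jb{\tau}^{-5/2}$. We conclude as in \eqref{eq_tail}.

\subsection{The tadpole graph in the adiabatic limit}
\label{app_tadpole}

It remains to treat $\cD_2$ for $v=\phi^4$ and $h=1$. The function $w$ depends only on $s$ and $x\doteq z^1$. After the transverse integration, $\cD_2(t)$ is a finite sum of terms $\int ds\,dx\,\psi_t(s)\,w(s,x)J(s,x)$ with
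$$
J=\int dl\,dk\,dq\,d\bpp\;X\,g(k-q)\,\exp\big(-ir_0E_l\tau-irE_kt+ir'E_qs-i(l+q)x\big)\,.
$$
Here $X\in\mS$, the momentum $l$ belongs to a vacuum line, and $g,r,r'$ are as in \eqref{eq_line}. We also split $w$ into the terms
$$
\int dk'\,dq'\,d\bpp'\;X'\,g'(\kappa)\,\exp\big(-is(r_1E_{k'}-r_2E_{q'})+i\kappa x\big)\,,\qquad\kappa\doteq k'-q'\,,
$$
where $g'\in\{\delta,\pv\}$ for $r_1=r_2$ and $g'=1$ otherwise. We call $J$ \emph{fast} if $r_0=r'$, and a term of $w$ \emph{fast} if $r_1\ne r_2$. The other terms are called \emph{slow}. The $x$-integral sets $\kappa=l+q$.

\paragraph{(a) Exactly one factor is fast.} The frequency in $s$ is $\Omega=r_0E_l+r'E_q-r_1E_{k'}+r_2E_{q'}$, and three of these four energies have the same sign. If $\bp$ is the three-momentum of the fourth, momentum conservation gives $|\Omega|\ge\sqrt{9m^2+|\bp|^2}-\sqrt{m^2+|\bp|^2}$. Thus $1/\Omega$ is tempered, and we can use
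\begin{equation}\label{eq_time}
\int ds\;\psi_t(s)e^{is\Omega}=\frac i\Omega\Big(\hp(\Omega)+e^{it\Omega}\,\widehat{\dot\vartheta}(\Omega)\Big)\,.
\end{equation}

For the second summand, the total $t$-dependence is $e^{-it(rE_k-r'E_q)}e^{-it(r_1E_{k'}-r_2E_{q'})}$. We eliminate $l$ and apply Proposition \ref{prop_relax} to both pairs of momenta. This gives convergence at the rate $t^{-1}$, to a limit which involves only $W_N$ and $\vartheta$.

For the first summand, the $t$-dependence is $e^{-it(rE_k+r_0E_l)}$. The integrals over the other variables leave a kernel $\Gamma=\int dq\,X''g(k-q)g'(l+q)$ with $X''\in\mS$. If $g=1$ or $g'=1$, then $\Gamma$ is Schwartz. Otherwise $w$ is slow and $J$ is fast, so that $r_0=r'=r$. In this case, multiplication by $k+l=(k-q)+(l+q)$ removes one of the two singular factors and makes $\Gamma$ Schwartz. Hence $\Gamma$ is a front in the variables $(k,-l)$, and it carries an off-diagonal phase. In either case the contribution is $O(t^{-1})$ by Proposition \ref{prop_relax}.

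\paragraph{(b) Both factors are fast.} Lemma \ref{lem_packets} gives $|w|\le C\jb{s}^{-2}\jb{x/\jb{s}}^{-2}$, so that $\int dx\,|w|\le C\jb{s}^{-1}$. We claim that
\begin{equation}\label{eq_Jfast}
|J|\le C\jb{\tau}^{-3/2}+C\big(t\jb{s}\jb{\tau}\big)^{-1/2}\,.
\end{equation}
For $g=\delta$ the lemma gives $\jb{\tau}^{-2}$, and for $g=1$ it gives the second term. For $g=\pv$ we insert $\pv(\xi)=\frac1{2i}\int dy\,\sgn(y)e^{iy\xi}$. The sum of proper times in the lemma is then, up to a sign,
$$
\varrho(\tau,x)+\varrho(t,y)-\varrho(s,x+y)\,.
$$
If $\varrho(\tau,x)>0$, then $\varrho(t,y)\ge\varrho(s,x+y)$ by the reversed triangle inequality. So the modulus of the sum is always at least $\varrho(\tau,x)$, and
$$
|J|\le C\jb{\tau}^{-3/2}t^{-1/2}\jb{s}^{-1/2}\int dy\,\big\langle(x+y)/\jb{s}\big\rangle^{-2}\le C\jb{\tau}^{-3/2}\,.
$$
This proves \eqref{eq_Jfast}. Its integral against $\jb{s}^{-1}ds$ is $O(t^{-1})$.

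\paragraph{(c) Both factors are slow.} We write each diagonal entry of the kernel of $W_G$ as a sum of two terms $S(p,\xi)g(\xi)$ with $g\in\{\delta,\pv\}$, taking $S=a(p)e^{-\xi^2}$ for $g=\delta$. The slow part of $w$ is then $\int d\kappa\,e^{i\kappa x}\hat w(s,\kappa)$, where
$$
\hat w(s,\kappa)=\sum_{g'}G(s\kappa,\kappa)\,g'(\kappa)\,,\qquad G(K,\kappa)\doteq\sum_r\int dp\,d\bpp\;S_{rr}(p,\kappa)\,e^{-irKu(p,\kappa)}\,.
$$
By \eqref{eq_nonstat}, $G$ is Schwartz. By \eqref{eq_parity}, it is even in $K$ up to $O(\kappa^2)$.

Suppose first that $r\ne r'$ in $J$, so that $r_0=r$. The phase is then $-rt(E_l+E_k)-rs\kappa\,u(\kappa/2-l,\kappa)$. The integral $\int d\kappa\,g'(\kappa)G(s\kappa,\kappa)Xe^{-irs\kappa u}$ is a Schwartz function of $(l,k,\bpp)$, uniformly in $s$; for $s\ge1$ this is seen by substituting $K=s\kappa$. By Lemma \ref{lem_packets} the integrand of the $s$-integral is $O(t^{-2})$, and the contribution is $O(t^{-1})$.

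The terms with $r=r'$ come from $\Delta_+$ with the $--$ part of $W_G$, and from $\Delta_-$ with the $++$ part. Since $b$ and $W_G$ are symmetric, they add up to $24\,T(t)$, where
\begin{multline}\label{eq_T}
T(t)\doteq\int ds\;\psi_t(s)\int dk\,dl\,dq\,d\bpp\;\hat b\;e^{-it(E_k-E_l)}\\
\times\left(\frac{\hat w(s,k-q)\,e^{is(E_k-E_q)}\,\gamma_{++}(q,l)}{2E_k}-\frac{\gamma_{++}(k,q)\,\hat w(s,q-l)\,e^{is(E_q-E_l)}}{2E_l}\right)
\end{multline}
and $\hat b\doteq b(e^+_k\otimes\overline{e^+_l})$ is tempered. We now put $k,l=p\pm\zeta/2$, let $\kappa$ be the momentum of $\hat w$, and set $\xi\doteq\zeta-\kappa$. For each of the four choices of $(g,g')$, the bracket becomes $G(s\kappa,\kappa)\,g'(\kappa)g(\xi)\,Q(p,\kappa,\xi,s\kappa)$ with
$$
Q(p,\kappa,\xi,K)\doteq\sum_\pm\pm\frac{S_{++}(p\mp\kappa/2,\xi)}{2E_{p\pm\zeta/2}}\,e^{iKu(p\pm\xi/2,\kappa)}\,.
$$

\emph{Cancellation.} The key fact is that $Q$ vanishes at $\kappa=\xi=0$ for every $K$. Hence $Q=\kappa Q_1+\xi Q_2$ with the smooth functions $Q_1\doteq(Q-Q|_{\kappa=0})/\kappa$ and $Q_2\doteq Q|_{\kappa=0}/\xi$. Each of the two summands loses one singular factor:
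$$
g'(\kappa)g(\xi)\,Q=c'g(\xi)\,Q_1+c\,g'(\kappa)\,Q_2\,,
$$
where $c\doteq\xi g(\xi)$ and $c'\doteq\kappa g'(\kappa)$ are $0$ or $1$. The products $\hat b\,G(K,\kappa)Q_j$ are Schwartz in all variables. By \eqref{eq_nonstat}, so are
$$
I_j(Z,K,\kappa,\zeta)\doteq\int dp\,d\bpp\;\hat b\,G\,Q_j\,e^{-iZu(p,\zeta)}\,.
$$

\emph{Rescaling.} We substitute $\zeta=Z/t$. This shows that the momentum integral in \eqref{eq_T} is $O(t^{-1})$ for bounded $s$. For $s\ge1$ we also substitute $\kappa=K/s$. Since $g$ and $g'$ are homogeneous of degree $-1$, the momentum integral equals $t^{-1}H(s/t,1/s)$, where
\begin{equation}\label{eq_H}
H(\theta,\eta)\doteq\sum_{g,g'}\int dK\,dZ\;\Big(c'g(\theta Z-K)\,I_1+c\,g'(K)\,I_2\Big)(Z,K,\eta K,\eta\theta Z)\,.
\end{equation}
The shift $K\to K+\theta Z$ in the first summand shows that $H$ is smooth on $[0,1]^2$. Thus $H(\theta,\eta)=H(\theta,0)+\eta\,\partial_\eta H(0,0)+O(\eta\theta+\eta^2)$. Here $\eta\theta=1/t$, and $\psi_t=1$ on $[s_1,t-1]$. Integrating over $s$, we find
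$$
T(t)=\int_0^1d\theta\;H(\theta,0)+\partial_\eta H(0,0)\,\frac{\log t}t+O(t^{-1})\,.
$$

\emph{The limit.} At $\kappa=\xi=0$ we have, with $S\doteq S_{++}(p,0)$,
\begin{equation}\label{eq_Q12}
Q_1=-\frac{\partial_p(E_pS)}{2E_p^2}\,e^{iKp/E_p}\,,\qquad Q_2=\frac S2\,\partial_p\frac{e^{iKp/E_p}}{E_p}\,.
\end{equation}
These functions and $G(K,0)$ involve only the data \eqref{eq_data}. Therefore $H(\theta,0)$ is independent of $\beta_3$, $\chi_1$ and $\psi$.

\emph{Absence of the logarithm.} At $\theta=0$ we have $\zeta=0$ and $\xi=-\kappa$, and the $Z$-integral gives $2\pi\mu\delta(p)$. If $g$ or $g'$ is $\delta$, then only $K=0$ contributes, and the term does not depend on $\eta$. For $g=g'=\pv$ we use $Q_1-Q_2=Q/\kappa$ and $\partial_\eta=K\partial_\kappa$ to obtain
$$
\partial_\eta H(0,0)=-2\pi\int d\bpp\;\mu\,\hat b\int dK\;\partial_\kappa\left(G(K,\kappa)\,\frac{Q(0,\kappa,-\kappa,K)}\kappa\right)\bigg|_{\kappa=0}\,.
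$$
The part of $S_{++}(p,\xi)$ which is odd in $p$ is $O(p\,\xi^2)$ by \eqref{eq_parity}. Consequently,
$$
\sum_\pm Q(0,\kappa,-\kappa,\pm K)=\frac{\cos\big(Ku(\kappa/2,\kappa)\big)}\mu\Big(S_{++}(-\tfrac\kappa2,-\kappa)-S_{++}(\tfrac\kappa2,-\kappa)\Big)=O(\kappa^3)\,.
$$
Up to $O(\kappa^2)$, the factor $Q/\kappa$ is thus odd in $K$, while $G$ is even. The $K$-integral vanishes, and $T(t)$ converges at the rate $t^{-1}$. This completes the proof of part (2) of Theorem \ref{thm_main}.\qed

\end{document}
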